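# Decomposing sparse multigraphs into forests, one with small components

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Strong Nine Dragon Tree Conjecture states that every multigraph with fractional arboricity at most $k+\frac{d}{k+d+1}$ decomposes into $k+1$ forests, one of which has at most $d$ edges in each component. It was known for $d\le 2(k+1)$. We prove it for all $k$ and $d$, in the sharper form proposed by Mies and Moore. The result follows from a linear lower bound on the number of edges in critical multigraphs, which is attained for infinitely many orders.

## 1. Introduction

### 1.1. Decompositions into forests

Graphs are finite and loopless, and may have parallel edges. For $W\subseteq V(G)$, let $e(W)=|E(G[W])|$. A *decomposition* of $G$ is a partition of its edges into spanning subgraphs. The *fractional arboricity* of $G$ is
$$\gamma(G)=\max_{|W|\ge2}\frac{e(W)}{|W|-1}.$$
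Nash-Williams [15] proved that $G$ decomposes into $k$ forests if and only if $\gamma(G)\le k$.

If $\gamma(G)$ is only slightly larger than $k$, one expects the last of $k+1$ forests to be thin. Montassier, Ossona de Mendez, Raspaud and Zhu [14] conjectured that when $\gamma(G)\le k+\frac d{k+d+1}$, it can be chosen with maximum degree at most $d$. They also showed that this bound on $\gamma(G)$ cannot be raised. After partial results in [1, 9, 16], Jiang and Yang [7] proved this *Nine Dragon Tree Conjecture*.

### 1.2. Forests with small components

Let $k,d$ be positive integers. A *strong $(k,d)$-decomposition* is a decomposition into forests $T_1,\dots,T_k,F$ in which each component of $F$ has at most $d$ edges.

**Conjecture A** (Strong Nine Dragon Tree Conjecture [14]). *If $\gamma(G)\le k+\frac d{k+d+1}$, then $G$ has a strong $(k,d)$-decomposition.*

This was proved for $(k,d)=(1,2)$ in [9], for $d=1$ in [16], and for $d\le k+1$ in [10]. Grout and Moore [5] proved the analogue for pseudoforests.

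A graph is *$(k,d)$-sparse* if $(k+1)(k+d)|W|-(k+d+1)e(W)\ge k^2$ for every nonempty vertex set $W$. Mies and Moore [13] extended the theorem of Jiang and Yang to such graphs, and in [11] they proposed the following.

**Conjecture B.** *Every $(k,d)$-sparse graph that decomposes into $k+1$ forests has a strong $(k,d)$-decomposition.*

The strongest earlier results that we know of are also theirs.

**Theorem A** ([11, 12]). *Conjectures A and B hold for $d\le2(k+1)$. For all $k$ and $d$, Conjecture A holds if components of $F$ are allowed to have $d+\frac k2\left(\frac d{k+1}\right)^2$ edges.*

### 1.3. Critical graphs

Jing, Kostochka, Ma, Sittitrai and Xu [8] found exact bounds on the size of critical multigraphs for defective DP-coloring. They gave each vertex a *toughness*, which uses up part of its allowed defect, and worked with a potential that is linear in the toughness. We bring this approach to Conjectures A and B.

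**Definition 1.** A graph is *$(k,d)$-critical* if it decomposes into $k+1$ forests and has no strong $(k,d)$-decomposition, while each of its proper subgraphs has one. Let $f(k,d,n)$ be the least number of edges in a $(k,d)$-critical graph with $n$ vertices.

## 2. Results

**Theorem 2.1.** *For all $k,d\ge1$,*
$$f(k,d,n)\ge\frac{(k+1)(k+d)n-k^2+1}{k+d+1}.$$
*For each $k$ and $d$, equality holds for infinitely many $n$.*

A minimal counterexample to Conjecture B would be critical and would violate this bound.

**Corollary 2.2.** *Conjecture B holds for all $k,d\ge1$.*

Note that $k+\frac d{k+d+1}=\frac{(k+1)(k+d)}{k+d+1}<k+1$. So a graph satisfying the hypothesis of Conjecture A is $(k,d)$-sparse and decomposes into $k+1$ forests.

**Corollary 2.3.** *The Strong Nine Dragon Tree Conjecture holds for all $k,d\ge1$.*

Section 3 reduces the lower bound to a statement about graphs with tough vertices. After one preliminary lemma, we prove that statement for $k=1$ in Section 5 and for $k\ge2$ in Section 6. Section 7 gives the extremal graphs.

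The model of Section 3, the contraction of a set of low potential to a tough vertex, and the flags of Section 7 follow [8]. For forests of bounded degree, the same potential and vertex capacities were used earlier in [1, 9]. Section 5 combines a fractional form of Hakimi's orientations [6] with exchanges familiar from matroid partition [2]. Section 6.1 adapts the legal orders and special paths of [3, 5, 7, 10, 16]. Rooting at a central vertex and exchanging several edges of one component appear in [12]. The main new ingredients are the probes and the discharging process of Sections 6.2–6.6.

## 3. A more general model

A *toughness function* on $G$ is a map $\mathbf t:V(G)\to\{0,\dots,d\}$. Put $D=d+1$ and $s(v)=1+\mathbf t(v)$. The *weight* $s(W)$ of a vertex set or subgraph is the sum of $s(v)$ over its vertices.

**Definition 2.** A *$(k,d,\mathbf t)$-decomposition* is a decomposition into forests $T_1,\dots,T_k,F$ in which each component of $F$ has weight at most $D$.

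For $\mathbf t\equiv0$ this is a strong $(k,d)$-decomposition.

**Definition 3.** The *potential* of $W\subseteq V(G)$ is
$$\rho(W)=\sum_{v\in W}(k+1)(k+d-\mathbf t(v))-(k+d+1)e(W).$$
A nonempty set $W$ is *low* if $\rho(W)\le k^2-1$.

Equivalently,
$$\rho(W)=(k+D)\big((k+1)|W|-e(W)\big)-(k+1)s(W).\tag{1}$$
Every vertex has potential at least $k(k+1)$, with equality when its toughness is $d$.

**Theorem 3.1.** *If $G$ decomposes into $k+1$ forests but has no $(k,d,\mathbf t)$-decomposition, then $G$ has a low set.*

*Proof of the lower bound in Theorem 2.1.* Let $G$ be critical and $\mathbf t\equiv0$. We must show that $V(G)$ is low. Partition $V(G)$ into as few parts as possible, each a single vertex or a low set. Suppose there are at least two parts. Contract each low part to a vertex of toughness $d$, deleting its inner edges, and call the result $(G',\mathbf t')$.

In a $(k,d,\mathbf t')$-decomposition of $G'$, no contracted vertex would meet an edge of $F$. Adding strong decompositions of the low parts would then give one of $G$. So $G'$ has no such decomposition.

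We claim that $G'$ has a low set $Y$. If $G'$ decomposes into $k+1$ forests, this is Theorem 3.1. Otherwise some $Y$ has $e(Y)>(k+1)(|Y|-1)$. This set contains a contracted vertex, so $\rho(Y)\le k(k+1)-(k+d+1)<k^2$.

Now $|Y|\ge2$, and the union of the parts in $Y$ has potential at most $\rho(Y)$ in $G$. Merging these parts contradicts the choice of the partition. Thus there is only one part. As $G$ has an edge, that part is low. ∎

## 4. Preliminaries

We use the multiple exchange property of matroid bases.

**Theorem B** (Greene [4]). *If $A$ and $B$ are bases of a matroid and $\Sigma\subseteq B$, then there is $\Gamma\subseteq A$ such that $(A\setminus\Gamma)\cup\Sigma$ and $(B\setminus\Sigma)\cup\Gamma$ are bases.*

**Lemma 4.1.** *Let $T$ and $F$ be edge-disjoint forests on the same vertex set. Let $Z$ be a set with at most one vertex in each component of $T$. Then there is $\Gamma\subseteq E(F)$ such that $T+\Gamma$ is a forest and each component of $F-\Gamma$ has at most one vertex of $Z$.*

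*Proof.* Assume $Z\neq\emptyset$. By adding auxiliary edges, to be discarded at the end, we may assume that $F$ is a spanning tree and that each component of $T$ meets $Z$. Let $\Sigma$ be an auxiliary tree on $Z$. Then $T+\Sigma$ is a spanning tree. Theorem B gives $\Gamma\subseteq E(F)$ such that $T+\Gamma$ and $F-\Gamma+\Sigma$ are spanning trees. In particular, no path of $F-\Gamma$ joins two vertices of $Z$. ∎

Recall also that every weighted tree $K$ has a *centroid*: a vertex $z$ such that each component of $K-z$ has weight at most $s(K)/2$.

## 5. Proof of Theorem 3.1 for $k=1$

Suppose that $G$ has no low set. By (1), we can fix $\lambda>\frac2{D+1}$ such that
$$e(W)+\lambda s(W)\le2|W|\quad\text{for all }W\subseteq V(G).\tag{2}$$

A *sharing* gives the two ends of each edge nonnegative shares with sum $1$. A vertex *owns* an edge if its share is $1$. The *load* of $v$ is $\lambda s(v)$ plus the sum of its shares. A vertex of load at most $2$ owns at most one edge. A sharing is *compatible* with a decomposition into forests $T,F$ if each edge of $T$ has an owner.

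**Lemma 5.1.** *Some decomposition $(T,F)$ has a compatible sharing with all loads at most $2$.*

*Proof.* Among all sharings compatible with some decomposition, choose one minimizing $\sum_v\max\{0,\operatorname{load}(v)-2\}$. Suppose that this sum is positive.

Given a compatible decomposition, let $S$ be the set of vertices reachable from a vertex of load more than $2$ by a path in $F$ whose edges all have a positive share at their initial ends. Choose the decomposition so that $S$ is largest.

Every vertex of $S$ has load at least $2$, since otherwise a small shift of shares along such a path lowers the sum. Let $I$ be the set of edges of $F$ with exactly one end in $S$. Each is owned by its end outside $S$. Let $J$ be the set of edges of $T$ that have exactly one end in $S$ and are owned by that end. If $J=\emptyset$, then the total load on $S$ is $e(S)+\lambda s(S)$ and exceeds $2|S|$, contrary to (2). So $J\ne\emptyset$.

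We find a decomposition that differs only on $I\cup J$ and has an edge of $J$ in $F$. It is compatible with the sharing and has a larger set $S$, which is a contradiction.

Form a digraph on $I\cup J$. For $a\in J$ and $g\in I$, draw $a\to g$ if the $F$-path between the ends of $a$ contains $g$. Draw $g\to a$ if the $T$-path between the ends of $g$ contains $a$.

If some $a\in J$ joins two components of $F$, move it to $F$. So assume that every $a\in J$ has an out-neighbor. If $a\to g$ and $g$ joins two components of $T$, swap $a$ and $g$. Otherwise, for such a $g$, follow the $T$-path from its end outside $S$ toward its other end. Vertices outside $S$ own at most one edge, and the first vertex owns $g$. So, until the path enters $S$, each edge is owned by its later end. The edge by which it enters $S$ lies in $J$, and hence $g$ has an out-neighbor.

The digraph therefore has a directed cycle, and a shortest one has no chords. Move every edge on this cycle to the other forest. For each edge added to a forest, the path between its ends contains exactly one of the edges removed from that forest, and these removed edges are distinct. So both new subgraphs are forests. ∎

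Take $(T,F)$ from Lemma 5.1. Let $Z$ be the set of vertices owning no edge of $T$. Each component of $T$ contains exactly one of them. Let $\Gamma$ be given by Lemma 4.1, and let $P$ be a component of $F-\Gamma$. Summing loads over $P$ gives
$$2|P|\ge\lambda s(P)+(|P|-1)+(|P|-1).$$
Hence $s(P)\le2/\lambda<D+1$, and $(T+\Gamma,F-\Gamma)$ is a $(1,d,\mathbf t)$-decomposition. ∎

## 6. Proof of Theorem 3.1 for $k\ge2$

Put $\theta=\frac{D+k}{k+1}$ and $\Lambda=D+1-\theta$. Since $(k-2)(D-1)\ge0$, we have
$$1<\theta<2\theta-1\le\Lambda<D.\tag{3}$$
In particular $2\theta\le D+1$, so an integer smaller than $\theta$ is at most $D/2$.

### 6.1. The choice of a decomposition

In a decomposition into forests $T_1,\dots,T_k,F$, call the edges and components of $F$ *red*. We root each component of each $T_i$ and direct its edges toward the root. The *excess* of the decomposition is $\sum_K\max\{0,s(K)-D\}$, taken over the red components. By hypothesis it is positive. Splitting a red component does not raise the excess, and lowers it if that component has weight more than $D$.

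Take a decomposition of minimum excess, a red component $K_1$ with $s(K_1)>D$, and a centroid $r$ of $K_1$. From now on, $r$ is a root in every $T_i$.

A *search order* is a sequence of distinct red components $K_1,\dots,K_m$, together with an *entry arc* $u_jv_j$ for each $j\ge2$. This is an arc of some $T_i$ from $K_1\cup\dots\cup K_{j-1}$ to $K_j$. Put $v_1=r$.

Among all decompositions of minimum excess having $K_1$ as a red component, and all their search orders, choose $\mathcal D$ and $K_1,\dots,K_m$ so that $(s(K_2),\dots,s(K_m),\infty)$ is lexicographically least.

Say that a decomposition $\mathcal D'$ *agrees with $\mathcal D$ before $j$* if:

- it has minimum excess;
- $K_1,\dots,K_{j-1}$ are red components of it;
- the vertices of these components have the same outgoing arcs in each $T_i$ as in $\mathcal D$.

**Lemma 6.1.** *Let $\mathcal D'=(T_1',\dots,T_k',F')$ agree with $\mathcal D$ before $j$.*

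(a) *If $j\ge2$, the component of $F'$ containing $v_j$ has weight at least $s(K_j)$.*

(b) *In every $T_i'$, the vertex $v_j$ is joined to $r$.*

(c) *If $K_j$ is a component of $F'$, then in every $T'_i$ all its vertices are joined to $r$.*

*Proof.* Part (a) follows from the choice of the search order. We prove (b) and (c) by induction on $j$. By induction, all vertices of $K_1,\dots,K_{j-1}$ are joined to $r$ in every $T_i'$. So joining another tree of $T'_i$ to the tree of $r$ does not change their outgoing arcs.

Suppose (b) fails for $T_i'$. Then $j\ge2$, and $u_jv_j$ lies in some $T'_{i'}$ with $i'\ne i$. Move this edge to $T_i'$. Let $u_j\in K_l$, where $l<j$. The new decomposition agrees with $\mathcal D$ before $l$, but $u_j$ is separated from $r$ in its $i'$-th forest. This contradicts (c) for $l$.

Suppose (c) fails for $T_i'$. By (b), some edge of $K_j$ joins the tree of $r$ to another tree of $T'_i$. Move it to $T'_i$. This lowers the excess if $j=1$, and contradicts (a) otherwise. ∎

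Let $X=V(K_1)\cup\dots\cup V(K_m)$. No arc leaves $X$, since otherwise the search order could be extended. By Lemma 6.1(c), each $T_i[X]$ is a spanning tree of $X$ directed toward $r$. Hence
$$e(X)\ge k(|X|-1)+|X|-m.\tag{4}$$

For $j\ge2$, call $K_j$ *small* if $s(K_j)<\theta$, and *heavy* if $s(K_j)\ge\Lambda$. The component $K_1$ is neither. We will show that the heavy components can raise every small one to weight $\theta$. This will imply that $X$ is low.

### 6.2. Probes

Fix $i$ and let $T=T_i[X]$. Write $a(x)$ for the arc of $T$ leaving $x\ne r$. A *client* is a small component whose entry arc lies in $T$.

Each $K_j$ gets a *hub*. The hub is $v_j$ if $K_j$ is a client or $j=1$, and is a centroid of $K_j$ otherwise. If $x$ is not a hub, let $g(x)=xx^*$ be the first edge of the red path from $x$ to its hub. The vertices of this path other than $x$ are *above* $x$. Let $B(x)$ consist of $x$ and all vertices that $x$ is above.

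For a client $C=K_j$, let $U(C)$ be the set of vertices whose path to $r$ in $T$ contains $u_j$. These sets are distinct, and any two are nested or disjoint. No arc of $T$ enters $U(C)$, and only the entry arc of $C$ leaves it.

We define the *probe* $w_1,w_2,\dots$ of $C$, together with trees $A_n$ on $U(C)$ directed toward $w_n$. Start with $w_1=u_j$ and $A_1=T[U(C)]$. The probe stops at $w_n$ in the following cases:

- **(S1)** $w_n$ is the hub of a heavy component;
- **(S2)** $w_n$ lies in a component that is neither heavy nor $C$;
- **(S3)** neither of the above holds, and $w_n^*\notin U(C)$.

The hub of $C$ lies outside $U(C)$, so $w_n^*$ is defined when (S1) and (S2) fail.

If the probe does not stop, add the arc $w_nw_n^*$ to $A_n$. This creates a directed cycle. Arcs of the form $xx^*$ cannot form a cycle on their own. So the cycle contains an arc $a(x)$ with $x\notin\{w_1,\dots,w_n\}$ and head in $\{w_1,\dots,w_n\}$. Choose such an arc, put $w_{n+1}=x$, and delete $a(x)$ to obtain $A_{n+1}$.

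**Lemma 6.2.** (a) *Distinct clients have disjoint probes. If $U(C')\subsetneq U(C)$, then the probe of $C$ avoids $U(C')$.*

(b) *Choose some clients, and a vertex $\tau(C)$ in the probe of each. Delete $a(\tau(C))$ from $T$, and replace $a(x)$ by the arc $xx^*$ for each $x$ preceding $\tau(C)$ in the probe. The resulting digraph has no directed cycle.*

*Proof.* (a) For $n\ge2$, the parent of $w_n$ in $T$ is an earlier vertex of the same probe. So this parent lies in a heavy component or in the client itself.

Suppose two probes meet. Following parents, we find that the first vertex of the probe of some client $C$ is a later vertex of the probe of another client $C'$. Its parent is the hub of $C$, which lies neither in a heavy component nor in $C'$. This is a contradiction. The second assertion follows because a probe spans a subtree of $T$ containing its first vertex.

(b) A directed cycle must use a new arc. Among the clients with a new arc on the cycle, take $C$ with $U(C)$ minimal. By (a), a probe that meets $U(C)$ belongs to a client $C'$ with $U(C')\subseteq U(C)$. So no arc of the digraph leaves $U(C)$. By minimality, the cycle lies in one of the trees $A_n$ of $C$, which is impossible. ∎

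### 6.3. Discharging

The probe vertices lying in heavy components are *stations*. Put $\delta=\frac1{k+1}$ and $L=s(X)$. Each station $x$ has a *request* $q(x)$, and $q=0$ at all other vertices.

In the *zero position* all requests are $0$. A *move* of a client $C$ adds $\delta$ to the request of its first station whose request is less than $L$. If there is no such station, $C$ is *exhausted*. A *position* is an assignment of requests obtainable from the zero position by moves.

In each heavy component, define recursively from the leaves
$$H(x)=\min\Big\{s(B(x)),\ q(x)+\sum_{y^*=x}H(y)\Big\},\qquad h(x)=H(x)-\sum_{y^*=x}H(y).$$
Thus $x$ takes the amount $h(x)$ from the weight of $B(x)$, after the other vertices of $B(x)$ have been served. We have $0\le h(x)\le q(x)$. The *charge* of a client is
$$ch(C)=s(C)+\sum_{x\text{ a station of }C}h(x).$$
All these numbers, and $\theta$, are multiples of $\delta$. The definition gives two properties.

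- **(P1)** If $q(x)=L$, then $H(x)=s(B(x))$.
- **(P2)** Adding $\delta$ to $q(x)$ adds $\delta$ to $H$ on an initial segment, possibly empty, of the red path from $x$ to its hub, and changes $H$ nowhere else. So $h$ can rise only at $x$, and can fall only at the first vertex after that segment.

In particular, a move raises the charge of the moving client by at most $\delta$. It raises no other charge and does not lower the total charge.

A move of $C$ is *legal* if $ch(C)<\theta$ before it. A *run* is a sequence of legal moves. During a run, a charge that is at most $\theta$ remains at most $\theta$.

**Proposition 6.3.** *After any run from the zero position:*

(a) *every heavy component $K$ with hub $z$ satisfies $s(K)-H(z)\ge\max\{D,s(K)\}+1-\theta$;*

(b) *every exhausted client has charge $\theta$.*

*Proof of Theorem 3.1, assuming Proposition 6.3.* For each $i$, make legal moves for as long as possible. By (b), every client ends with charge $\theta$. Each small component is a client for exactly one $i$. By (a), a heavy component $K$ gives away at most $\theta-1-\max\{0,D-s(K)\}$ for each $i$. So it keeps at least $D-k(\theta-1)=\theta$.

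It follows that $s(X)\ge D+1+(m-1)\theta$. By (1) and (4),
$$\rho(X)\le(k+D)(k+m)-(k+1)(D+1)-(k+D)(m-1)=k^2-1.\qquad∎$$

It remains to prove Proposition 6.3. We turn a failure of it into a decomposition contradicting Lemma 6.1 or the minimality of the excess.

### 6.4. A shortest failing run

**Situation I.** Part (a) fails for some component $K$. We take a shortest run from the zero position after which it fails for $K$. Note that (a) holds in the zero position, so $H(z)>0$.

Now suppose that (a) always holds, but some run ends in a position $\xi$ where an exhausted client $C_0$ has charge less than $\theta$. Let $w$ be the last vertex of its probe. By (a) and (P1), the probe did not stop by (S1). There are two further situations. In each, we may designate one client as the *rival*.

**Situation II.** The probe stopped by (S2). Let $K$ be the red component containing $w$. If $K$ is a client, it is the rival.

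**Situation III.** The probe stopped by (S3). If some client $C'$ has $U(C')\supseteq U(C_0)\cup\{w^*\}$, then the one with $U(C')$ smallest is the rival.

Put $b=2\theta-s(C')$ if there is a rival $C'$, and $b=\theta$ otherwise. In both cases $b\le2\theta-1$.

**Lemma 6.4.** *In Situations II and III, start from the position in which $C_0$ is exhausted and all other requests are $0$. Some run from this position, with no move of the rival, ends with $ch(C_0)<b$.*

*Proof.* Make legal moves of clients other than the rival, never raising a request above its value in $\xi$, for as long as possible. Let $\eta$ be the final position.

Consider a client $C$ other than $C_0$ and the rival. Either it has the same requests in $\eta$ and $\xi$, or $ch_\eta(C)\ge\theta$. In both cases $ch_\eta(C)\ge ch_\xi(C)$, by (P2) in the first case.

The total charge in $\eta$ is at most that in $\xi$. So if there is no rival, then $ch_\eta(C_0)\le ch_\xi(C_0)<\theta$. If there is a rival $C'$, then
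$$ch_\eta(C_0)+s(C')\le ch_\xi(C_0)+ch_\xi(C')<2\theta.\qquad∎$$

In Situations II and III, take a shortest run as in Lemma 6.4. In all three situations, $q$, $H$, $h$ and $ch$ now refer to the final position of the chosen run.

A client is *active* if it moved in this run. In particular, neither $C_0$ nor the rival is active. The *end* of an active client is its last station with a positive request. The vertices preceding the end in its probe are *passed*.

In Situation II, $w$ is the end of $C_0$, and the other vertices of its probe are passed. In Situation III, all vertices of the probe of $C_0$ are passed, and $C_0$ has no end.

A vertex is *used* if it is passed or is an end. Let $Z$ be the set of ends. Every passed station has request $L$, and every unused vertex has request $0$. The *anchor* of an end is the first passed vertex above it, if there is one.

**Lemma 6.5.** *Let $\tau$ be the end of an active client $C$. If $\tau$ has an anchor, then the anchor belongs to the probe of $C_0$ or of a client that moved after the last move of $C$. If $\tau$ has no anchor, then Situation I holds and $\tau\in K$.*

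*Proof.* We treat the active clients in reverse order of their last moves. Delete the last move of $C$, which raised $q(\tau)$. By minimality, either a later move becomes illegal, or the inequality required at the end of the run is lost.

Suppose first that a later move, of a client $C^+$, becomes illegal. Compare the two positions just before that move. By (P2) and (P1), some station $x$ of $C^+$ above $\tau$ has a positive request at that time, and no vertex strictly between $\tau$ and $x$ has request $L$.

If a vertex strictly between $\tau$ and $x$ is passed in the final position, then its client moved after the last move of $C$. So the assertion holds if the anchor of $\tau$ is such a vertex or is $x$. Otherwise $x$ is the end of $C^+$, and $\tau$ and $x$ have the same anchor or both have none. The assertion then follows from the one for $C^+$.

Now suppose the final inequality is lost. In Situation I this means that $H$ changes at the hub of $K$. Then $\tau\in K$, and no vertex above $\tau$ has request $L$, so there is no anchor. In the other situations, $h$ changes at a station of $C_0$ above $\tau$, with no request equal to $L$ in between. That station is the anchor. ∎

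### 6.5. Exchanging edges

Move $a(x)$ from $T$ to $F$ for every used $x$. Move $g(x)$ from $F$ to $T$ for every passed $x$, directing it from $x$ to $x^*$. Call the resulting graphs $T^\circ$ and $F^\circ$.

**Lemma 6.6.** *$T^\circ$ is a forest, and each of its components is directed toward a vertex of $Z\cup\{r\}$.*

*Proof.* The vertices of $Z\cup\{r\}$ have no outgoing arc, and the other vertices of $X$ have one each. So it suffices to exclude a directed cycle. By Lemma 6.2(b), such a cycle can occur only in Situation III, and it must use $ww^*$.

The cycle re-enters $U(C_0)$. Hence it uses an arc $xx^*$ of an active client $C$ with $U(C)\supsetneq U(C_0)$. Choose such a $C$ with $U(C)$ maximal. The cycle cannot enter $U(C)$ from outside, so it lies in $U(C)$. Thus $w^*\in U(C)$, and the rival $C'$ exists. As the rival is not active, $U(C')\subsetneq U(C)$.

The cycle contains $w\in U(C')$ and $x\notin U(C')$. Since $w^*\in U(C')$, it can leave $U(C')$ only by the entry arc of $C'$. Replace each maximal segment of the cycle inside $U(C')$ by the path of $T$ from its first vertex to the tail of that entry arc. This gives a closed directed walk in the digraph of Lemma 6.2(b), formed for the active clients $C''$ with $U(C'')\not\subseteq U(C')$. That is a contradiction. ∎

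For a used station $x$, let $N(x)$ be the set of vertices whose red path to the hub has $x$ as its first used vertex. In particular $x\in N(x)$. If $C$ is active or is $C_0$, its *body* $\beta(C)$ is the union of $V(C)$ and the sets $N(x)$ over its passed stations.

**Lemma 6.7.** *$F^\circ$ is a forest. One of its components, $Q$, contains all used vertices and all bodies. Each component of $F^\circ-Z$ is either a body, or lies in one red component of $\mathcal D$ and contains no used vertex.*

*Proof.* Deleting the edges $g(x)$ splits the red components into one piece for each passed vertex and one piece for each hub. Let $C$ be active or $C_0$. For each passed vertex $x$ of its probe, $a(x)$ joins the piece of $x$ to an earlier passed vertex of the probe or to the hub of $C$. So these pieces, with the piece of the hub of $C$, form a tree $Q(C)$. The trees $Q(C)$ are pairwise disjoint.

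If $C$ has an end $\tau$, then $a(\tau)$ attaches $Q(C)$ to the piece containing $\tau$. This is the piece of the anchor of $\tau$, or else the piece of the hub of $K$. By Lemma 6.5, these attachments create no cycle. They all lead to the piece of the hub of $K$ in Situations I and II, and to $Q(C_0)$ in Situation III.

Finally, after the ends are deleted, the component containing $C$ is exactly $\beta(C)$. Every other component contains no used vertex and hence no newly red edge. ∎

We next bound the weights of the bodies. For a used station $x$, put $\sigma(x)=s(B(x))-H(x)\ge0$. By (P1), $\sigma(x)=0$ if $x$ is passed. Let $Y(x)$ be the set of used vertices $y$ for which $x$ is the first used vertex above $y$. Since $h$ vanishes at unused vertices,
$$s(N(x))+\sum_{y\in Y(x)}\sigma(y)=h(x)+\sigma(x).\tag{5}$$
Summing over the passed stations $x$ of a client $C$ gives
$$s(\beta(C))+\sum_x\sum_{y\in Y(x)}\sigma(y)=s(C)+\sum_xh(x)<\begin{cases}\theta&\text{if }C\text{ is active},\\ b&\text{if }C=C_0.\end{cases}\tag{6}$$
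For an active client, the last inequality holds because its first move at its end was legal, and $h$ has not risen at its passed stations since then. In particular, every body has weight less than $2\theta-1$, and the body of an active client has weight at most $D/2$.

**Lemma 6.8.** *Let $F'$ be obtained from $F^\circ$ by deleting edges so that each component has at most one end. In Situation II with $K=K_1$, assume also that $r$ is separated from $w$. Then the excess of $F'$ is at most that of $F$, and it is smaller in that special case.*

*Proof.* We show that each component $P$ of $F'$ with $s(P)>D$ can be assigned to a red component $K'$ of $\mathcal D$ with
$$s(P)\le s(K')\quad\text{and}\quad s(P\setminus K')\le D/2.\tag{7}$$
If $P$ contains no end, this follows from Lemma 6.7, (6) and (3).

Suppose $P$ contains the end $\tau$ of an active client $C$. Then $P$ lies in the union of $\beta(C)$, $N(\tau)$, and the component of $F^\circ-Z$ containing $\tau^*$, if there is one. By (5) and (6),
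$$s(\beta(C))+s(N(\tau))\le ch(C)+\sigma(\tau)\le\theta+\sigma(\tau).$$

**Case 1:** *The first used vertex above $\tau$ is a passed vertex of a client $C^+$.* Then $\tau^*\in\beta(C^+)$, and (6) gives $\sigma(\tau)+s(\beta(C^+))<2\theta-1$. By (3), $s(P)<3\theta-1\le D+1$. So $s(P)\le D$.

**Case 2:** *The first used vertex above $\tau$ is an end.* Let $K'$ be the heavy component containing $\tau$, and let $z'$ be its hub. Then $P\setminus\beta(C)$ lies in one component of $K'-z'$. Hence $s(P)\le D/2+s(K')/2$, which gives (7) if $s(P)>D$.

**Case 3:** *There is no used vertex above $\tau$.* By Lemma 6.5, Situation I holds and $\tau\in K$. Let $N_0$ be the set of vertices of $K$ whose path to the hub $z$ contains no used vertex. As in (5), $\sigma(\tau)+s(N_0)\le s(K)-H(z)$. Since Proposition 6.3(a) fails for $K$,
$$s(P)\le\theta+s(K)-H(z)<\max\{D,s(K)\}+1.$$
Also $P\setminus K\subseteq\beta(C)$. So (7) holds with $K'=K$ if $s(P)>D$.

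It remains to consider $w\in P$ in Situation II. Then $P\subseteq\beta(C_0)\cup K$. If $K$ is the rival, then $s(P)<b+s(K)=2\theta\le D+1$. If $K$ is neither the rival nor $K_1$, then $s(P)<\theta+\Lambda=D+1$. If $K=K_1$, then $b=\theta$ and $P$ avoids the centroid $r$. So $s(P\setminus K_1)\le D/2$ and $s(P)\le D/2+s(K_1)/2<s(K_1)$.

Now suppose that $p$ components are assigned to $K'$. If $p=1$, their excess is at most that of $K'$ by (7). If $p\ge2$, it is at most $s(K')+pD/2-pD\le s(K')-D$. This proves the first assertion.

In the special case, every component assigned to $K_1$ is lighter than $K_1$, and at most one of them has vertices outside $K_1$. So both estimates are strict for $K_1$. ∎

### 6.6. Proof of Proposition 6.3

Let $O$ be the component of $T^\circ$ containing $r$. Let $j$ be the least index such that $K_j$ contains a used vertex or a vertex outside $O$.

If $C$ is active or is $C_0$, then the first vertex of its probe is used and lies in an earlier component. So $C$ comes after $K_j$ in the search order. Consequently $Q$ avoids $K_1,\dots,K_{j-1}$, and it also avoids $K_j$ if $K_j$ has no used vertex.

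In each case below, Lemma 4.1 provides a set $\Gamma\subseteq E(Q)$. We form $\mathcal D'$ from $\mathcal D$ by replacing $F$ with $F^\circ-\Gamma$, and the subtree $T$ of $T_i$ with the forest $T^\circ+\Gamma$. By Lemma 6.8, $\mathcal D'$ has minimum excess. The vertices of $K_1,\dots,K_{j-1}$ are unused and lie in $O$, so they keep their outgoing arcs. Thus $\mathcal D'$ agrees with $\mathcal D$ before $j$.

**Case 1:** *$K_j$ has no used vertex, or $v_j\notin O$.* In the first alternative, let $v$ be a vertex of $K_j$ outside $O$. Otherwise let $v=v_j$.

Add an auxiliary edge $rv$ to $T^\circ$. The result is a forest with one end in each component. Apply Lemma 4.1 to this forest, the edges of $Q$, and $Z$. Then $v$ is separated from $r$ in $T^\circ+\Gamma$, and hence in the $i$-th forest of $\mathcal D'$. This contradicts Lemma 6.1(c) in the first alternative, and Lemma 6.1(b) in the second.

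**Case 2:** *$K_j$ has a used vertex, and $v_j\in O$.* Apply Lemma 4.1 to $T^\circ$, the edges of $Q$, and $Z\cup\{v_j\}$.

If $j=1$, then Situation II holds with $K=K_1$. Lemma 6.8 shows that $\mathcal D'$ has smaller excess than $\mathcal D$, a contradiction.

Let $j\ge2$. The red component $P$ of $\mathcal D'$ containing $v_j$ has no end. By Lemma 6.7, it is a proper subset of $K_j$ or lies in a body. In the latter case $K_j$ contains a passed station and is therefore heavy, so $s(P)<2\theta-1\le\Lambda\le s(K_j)$. In both cases $s(P)<s(K_j)$, contrary to Lemma 6.1(a).

This proves Proposition 6.3, and with it Theorem 3.1. ∎

## 7. Constructions

**Definition 4.** A *flag* at $v$ is a new vertex joined to $v$ by $k+1$ parallel edges. A *link* between $u$ and $v$ is a new vertex joined to $u$ by one edge and to $v$ by $k$ edges.

In any decomposition into $k+1$ forests, exactly one edge of a flag lies in each forest. So a flag has the same effect as one unit of toughness.

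For $m\ge1$, construct $G_m$ from *base vertices* $b_0,\dots,b_m$ as follows. Put $d$ flags at each base vertex. Put $k$ links between $b_{l-1}$ and $b_l$ for each $1\le l\le m$. Finally, put one more link between $b_0$ and $b_m$.

With $\mathbf t\equiv0$, each flag or link lowers the potential by $k+1$. Thus $G_m$ has $n=(m+1)(d+1)+km+1$ vertices, and
$$\rho(V(G_m))=(m+1)k(k+1)-(km+1)(k+1)=k^2-1.$$
So its number of edges equals the bound in Theorem 2.1.

**Proposition 7.1.** *$G_m$ is $(k,d)$-critical for every $m\ge1$.*

*Proof.* Placing the $k+1$ edges of each flag and each link in distinct forests gives a decomposition into $k+1$ forests.

In a strong $(k,d)$-decomposition, the flags would put $d$ edges of $F$ at each base vertex. All $(k+1)(km+1)$ edges of the links would then lie in $T_1,\dots,T_k$. These edges span $km+m+2$ vertices, and $(k+1)(km+1)>k(km+m+1)$. So no such decomposition exists.

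Let $\emptyset\ne W\subsetneq V(G_m)$, and let $A$ be the set of base vertices in $W$. A flag or link in $W$ contributes $-(k+1)$ to $\rho(W)$ if all its neighbors lie in $A$, and a positive amount otherwise. There are three possibilities.

- If $A=\emptyset$, then $\rho(W)\ge(k+1)(k+d)$.
- If $A$ is a nonempty proper subset of the base vertices, then at most $k(|A|-1)$ links have both neighbors in $A$. So $\rho(W)\ge k(k+1)$.
- If $A$ contains all base vertices, then $W$ misses a flag or a link. So $\rho(W)\ge k^2+k$.

Deleting an edge raises the potential of $V(G_m)$ by $k+d+1$. Hence no proper subgraph of $G_m$ has a low set. By Theorem 3.1, each proper subgraph has a strong $(k,d)$-decomposition. ∎

This completes the proof of Theorem 2.1.

## References

1. M. Chen, S.-J. Kim, A. V. Kostochka, D. B. West and X. Zhu, Decomposition of sparse graphs into forests: the Nine Dragon Tree Conjecture for $k\le2$, *J. Combin. Theory Ser. B* 122 (2017), 741–756.
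2. J. Edmonds, Minimum partition of a matroid into independent subsets, *J. Res. Nat. Bur. Standards* 69B (1965), 67–72.
3. G. Fan, Y. Li, N. Song and D. Yang, Decomposing a graph into pseudoforests with one having bounded degree, *J. Combin. Theory Ser. B* 115 (2015).
4. C. Greene, A multiple exchange property for bases, *Proc. Amer. Math. Soc.* 39 (1973), 45–50.
5. L. Grout and B. Moore, The pseudoforest analogue for the Strong Nine Dragon Tree Conjecture is true, *J. Combin. Theory Ser. B* 145 (2020).
6. S. L. Hakimi, On the degrees of the vertices of a directed graph, *J. Franklin Inst.* 279 (1965), 290–308.
7. H. Jiang and D. Yang, Decomposing a graph into forests: the Nine Dragon Tree Conjecture is true, *Combinatorica* 37 (2017), 1125–1137.
8. Y. Jing, A. Kostochka, F. Ma, P. Sittitrai and J. Xu, Defective DP-colorings of sparse multigraphs, arXiv:1912.03421.
9. S.-J. Kim, A. V. Kostochka, D. B. West, H. Wu and X. Zhu, Decomposition of sparse graphs into forests and a graph with bounded degree, *J. Graph Theory* 74 (2013).
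10. S. Mies and B. Moore, The Strong Nine Dragon Tree Conjecture is true for $d\le k+1$, *Combinatorica* (2023); arXiv:2208.06336.
11. S. Mies and B. Moore, The Strong Nine Dragon Tree Conjecture is true for $d\le2(k+1)$, arXiv:2403.05178.
12. S. Mies and B. Moore, An approximate version of the Strong Nine Dragon Tree Conjecture, arXiv:2406.05022.
13. S. Mies and B. Moore, The Overfull Nine Dragon Tree Conjecture is true, *Innov. Graph Theory* 1 (2024), 21–32.
14. M. Montassier, P. Ossona de Mendez, A. Raspaud and X. Zhu, Decomposing a graph into forests, *J. Combin. Theory Ser. B* 102 (2012).
15. C. St. J. A. Nash-Williams, Decomposition of finite graphs into forests, *J. London Math. Soc.* 39 (1964), 12.
16. D. Yang, Decomposing a graph into forests and a matching, *J. Combin. Theory Ser. B* 131 (2018).
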